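# Continuous cut-elimination for parsimonious linear logic by finite experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the continuous cut-elimination theorem of Acclavio, Curzi and Guerrieri. One invariant, a finite labelled part of an infinite proof, gives productivity and the preservation of progress and finite expandability. Preservation of regularity follows by counting states. The 2023 statement also makes two claims about proofs that are only weakly progressing. We refute these two claims and prove all the rest.

## 1. The theorem and earlier work

Acclavio, Curzi and Guerrieri [1] (conference version [2]) study non-wellfounded proofs, called *coderivations*, in parsimonious linear logic. They associate with a coderivation D the result f(D) of height-by-height cut elimination. This is a cut-free tree that may have unfinished leaves, marked hyp. Definitions are recalled in Section 2. Their main theorem, as stated in [1, §5.2], reads:

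1. If D is weakly progressing, then f(D) has no hyp.
2. If D is weakly progressing (resp. progressing), then so is f(D).
3. If D is weakly progressing and finitely expandable, then so is f(D).
4. If D is progressing, finitely expandable and weakly regular (resp. regular), then so is f(D).

**A necessary correction.** Item 1 and the weakly progressing half of item 2 are false as stated in [1]. Section 7 gives counterexamples. We prove items 1 and 2 for all progressing D, and items 3 and 4 exactly as stated, in the following stronger form.

**Theorem.** *Let D be a progressing coderivation.*

- **(a)** *Every reduction sequence from D converges to a coderivation L.*
- **(b)** *If L has no reducible cut, then L is cut-free and progressing. The height-by-height sequence has such a limit, and this limit is f(D).*
- **(c)** *If L has no reducible cut and D is finitely expandable, then L is finitely expandable.*
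- **(d)** *If D is finitely expandable and weakly regular (resp. regular), then so is f(D).*

This covers item 3 because finitely expandable coderivations are progressing (Fact 3 below).

**Earlier proofs.** The argument of [1] uses:

- Scott domains, confluence and continuity to compare strategies;
- a procedure refining bars along chains of promotions, for productivity;
- two analyses of infinite chains of cuts, for progress and finite expandability;
- a transfinite strategy and its compression to length ω, for regularity.

General cut-elimination theorems for linear logic with fixed points have been proved with multicuts and a truth semantics [3], with translations and compression [4, 5, 6], and with reducibility candidates [7]. They concern other calculi and reduction relations, and do not give (d). I know of no other proof of the theorem of [1, 2].

**What is new.** Our proof needs none of the four ingredients listed above. It rests on three lemmas:

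- A finite experiment survives every reduction step, and shrinks if the step touches it.
- A progressing coderivation is *total*: it has an experiment passing any given test.
- A cut-free total coderivation is progressing.

Totality therefore passes to the limit, and we never follow a thread or a cut through an infinite reduction. Parts (a)–(c) do not depend on the strategy. The only outside result used is König's lemma.

**Borrowed ideas.** Experiments are due to Girard [8], and their size is used to bound reduction in [9]. The notion of totality is adapted from Ehrhard and Jafarrahmani [10]. Lemma 2 follows the usual infinite-descent soundness argument, as in [7, 11]. The reading of !A as a stream is Mazza's [12]. The weight in Section 3 and a version of Fact 3 appear in [1].

## 2. Definitions

Formulas are built from X, X^⊥, 1, ⊥ by ⊗, ⅋, !, ?, with the usual involutive negation. The formulas X, 1, A⊗B and !A are *positive*, and their negations are *negative*. A sequent is a finite set of formula occurrences. A *coderivation* is a possibly infinite tree built from the following rules, taken up to renaming of occurrences.

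| Rule | Premises | Conclusion |
|---|---|---|
| ax | none | A, A^⊥ |
| cut | Γ, A and A^⊥, Δ | Γ, Δ |
| 1 | none | 1 |
| ⊥ | Γ | Γ, ⊥ |
| ⊗ | Γ, A and B, Δ | Γ, Δ, A⊗B |
| ⅋ | Γ, A, B | Γ, A⅋B |
| ?w | Γ | Γ, ?A |
| ?b | Γ, A, ?A | Γ, ?A |
| cp | Γ, A and ?Γ, !A | ?Γ, !A |

The root is at the bottom. Nodes have addresses, which are words over {1,2}, and the *height* of a node is the length of its address. A *subproof* is the subtree rooted at a node. A *call* is a subproof rooted at the left premise of a cp.

**Threads.** Every formula in the conclusion of a cp *continues* as its copy in the right premise. In the other rules, context formulas continue as their copies in the premises, and the principal ?A of ?b continues as ?A. Iterating this from an occurrence gives its *thread*. No thread enters a call from below.

A coderivation is:

- *progressing* if every infinite branch eventually follows the thread of a !-formula through infinitely many cp rules;
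- *weakly progressing* if every infinite branch contains infinitely many right premises of cp rules;
- *finitely expandable* if every branch contains finitely many cut and ?b rules;
- *weakly regular* if it has finitely many distinct calls;
- *regular* if it has finitely many distinct subproofs.

**Reduction.** Write r(D₁,…,Dₘ) for rule r applied to D₁,…,Dₘ. Up to the order of premises, the steps of [1] are:

- (ax) cut(ax, D) → D
- (unit) cut(1, ⊥(D)) → D
- (mult) cut(⅋(D), ⊗(E,G)) → cut(cut(D,E), G)
- (pp) cut(cp(D,D′), cp(E,E′)) → cp(cut(D,E), cut(D′,E′))
- (pw) cut(cp(D,D′), ?w(E)) → ?w⋯?w(E)
- (pb) cut(cp(D,D′), ?b(E)) → ?b⋯?b(cut(D, cut(D′,E)))
- (com) cut(r(D), E) → r(cut(D,E)) for r ∈ {⊥, ⅋, ?w, ?b}, and cut(⊗(D,G), E) → ⊗(cut(D,E), G).

In (com), the cut formula is in the context of the commuted rule. In the other steps, the displayed rules act on the cut formulas. In (pp), (pw) and (pb), the first cp has conclusion ?Γ, !A with cut formula !A. The last two of these create one ?w or ?b for each formula of ?Γ.

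A reduction sequence has length at most ω. It *converges* if only finitely many steps occur at each address. The rule at each address is then eventually constant, which defines the *limit*.

The *height-by-height strategy* always reduces the leftmost reducible cut of least height. A cut can have several reducts. The strategy is taken to be deterministic in [1], without specifying the choice. We allow any choice that depends only on the subproof ending in that cut. This assumption is needed only for (d).

In each term of the strategy's sequence from D, replace the subproofs ending in lowest cuts by leaves hyp. The resulting trees increase, and f(D) is their union. If the sequence converges to a cut-free L, then clearly f(D) = L.

**Streams.** The *trunk* of a coderivation consists of the nodes outside all calls. A *stream* is a coderivation whose trunk contains only cp and cut rules. A step in a stream is either inside a call or of type (pp). Hence streams reduce to streams.

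**Fact 1.** *Progress, finite expandability, weak regularity and regularity are each preserved by taking subproofs, by applying a rule, and by a reduction step.*

The first two assertions are immediate. They imply the third, because a reduct is built from subproofs by finitely many rules.

**Fact 2.** *A cut is reducible if neither premise ends in a cut.*

If neither (ax) nor (com) applies, both rules act on the cut formulas. They are then 1/⊥, ⊗/⅋, or cp against one of cp, ?w, ?b.

**Fact 3.** *In a finitely expandable coderivation, every infinite branch eventually passes only through right premises of cp rules. In particular, the coderivation is progressing.*

Above the last cut or ?b on the branch, the total size of the formulas in the sequent stays constant at such a move, and decreases at every other move.

## 3. Experiments

Let P be the set of finite binary trees, generated by p ::= ∗ | (p,p).

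An *experiment* of D is a finite, downward closed set of nodes containing the root, with a label in P for every formula occurrence at those nodes. Each of its nodes must be of one of two kinds.

A *stopped* node is a cp whose !-formula has label ∗. Its premises are not in the experiment.

Every other node has all its premises in the experiment and satisfies these conditions:

- The two formulas of an axiom have equal labels. So do the two cut formulas of a cut.
- In ⊗, ⅋ and ?b, the principal formula has label (p,q), where p and q label the two formulas it comes from.
- In cp, every formula of the conclusion has label (p,q), where p and q label the corresponding formulas in the left and right premises.
- In rules other than cp, context formulas keep their labels.

The principal formulas of 1, ⊥ and ?w may have any label.

The *result* of an experiment is its labelling of the root. An experiment is *strict* if every stopped node is the root of a stream and has all its labels equal to ∗.

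The *weight* of an experiment is the triple (c,n,s), ordered lexicographically. Here c counts its cp nodes, n counts all its nodes, and s is the sum, over its cuts, of the number of its nodes above that cut.

**Lemma 1.** *Let D → D′, and let e be an experiment of D. Then D′ has an experiment e′ with the same result, which is strict if e is. If the reduced cut is in e, then e′ has smaller weight. Otherwise e′ = e.*

*Proof.* A cut outside e lies strictly above a stopped node, so e remains an experiment. It remains strict because streams reduce to streams.

Suppose the cut is in e. Then so are the two rules immediately above it. We keep the labelling of all surviving subproofs, except where stated otherwise.

For (ax), (unit) and (mult), equality of the cut labels gives exactly the equalities needed in the reduct. Here c is unchanged and n decreases. For (com), c and n are unchanged and s decreases.

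In the remaining three cases c decreases.

- (pw) Give the new weakenings the old labels of ?Γ.
- (pb) The ?b makes the cut label a pair, so the cp is not stopped. The two components of this pair label the new cuts. The new ?b rules rebuild the pairs that labelled ?Γ.
- (pp) If the second cp is not stopped, the cut label is a pair, so neither cp is stopped. Its components label the two new cuts. If the second cp is stopped, stop the new cp and keep the labels of the conclusion. When e is strict, the cut label is then ∗, so both old cp nodes were stopped. Thus the new cp is the root of a stream and all its labels are ∗. ∎

## 4. Totality

Write ⟨p₀,…,pₙ₋₁⟩ for (p₀,(p₁,…(pₙ₋₁,∗)…)), with ⟨⟩ = ∗. For nonempty sets xᵢ ⊆ P and k ∈ ℕ, put

[x₀,x₁,…]ₖ = { ⟨p₀,…,pₙ₋₁⟩ : n ≥ k and pᵢ ∈ xᵢ for all i < n }.

This set contains ∗ exactly when k = 0. The pairs in it form the product of its *head* x₀ and its *tail* [x₁,x₂,…]ⱼ, where j = max(k−1,0). Also,

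y × [x₀,x₁,…]ₖ = [y,x₀,x₁,…]ₖ₊₁.  (1)

For a family 𝒳 of subsets of P, let 𝒳^⊥ be the family of subsets that meet every member of 𝒳. As usual, 𝒳 ⊆ 𝒳^⊥⊥ and 𝒳^⊥⊥⊥ = 𝒳^⊥.

We define families 𝒯(A) by induction on the size of A. For positive A, first define the family ℬ(A) of *basic sets*:

- ℬ(X) = ℬ(1) = {P};
- ℬ(B⊗C) = { x × y : x ∈ 𝒯(B), y ∈ 𝒯(C) };
- ℬ(!B) = { [x₀,x₁,…]ₖ : k ∈ ℕ and all xᵢ ∈ 𝒯(B) }.

Then put 𝒯(A^⊥) = ℬ(A)^⊥ and 𝒯(A) = ℬ(A)^⊥⊥. Thus 𝒯(A^⊥) = 𝒯(A)^⊥ for every formula A. By induction, 𝒯(A) contains P and does not contain ∅.

A *test* t on a sequent assigns to each occurrence of a formula A a set in 𝒯(A^⊥). An experiment *passes* t if each label of its result lies in the assigned set. A coderivation *fails* t if none of its experiments passes t, and is *total* if it fails no test.

A total coderivation has at least one experiment, since assigning P to every formula is a test. Informally, a test supplies a stream at each ?-formula and demands finitely many elements at each !-formula.

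**Lemma 2.** *Every progressing coderivation is total. If it is finitely expandable, then every test is passed by a strict experiment.*

*Proof.* For the second assertion, read "strict experiment" for "experiment" throughout.

Suppose E has conclusion Δ, A, and t is a test on Δ. Let E[t] be the set of labels of A in those experiments of E that pass t on Δ. Since 𝒯(A) = 𝒯(A^⊥)^⊥,

E[t] ∉ 𝒯(A) if and only if E fails some extension of t to A.  (2)

If A is negative, then 𝒯(A) = ℬ(A^⊥)^⊥, so the extension can be chosen basic. Consequently, in a failed test we can replace the non-basic sets at negative formulas by basic ones, one at a time, leaving the other sets unchanged. We always do so.

Suppose now that D fails a test. We construct a branch with a failed test at each node. Let t be the current test, and let E₁, E₂ be the premises of the current rule, where they exist. Context formulas keep their sets, except at cp.

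- **ax, 1.** These cases cannot occur. The two sets at an axiom meet, and the set at 1 is nonempty.
- **⊥, ?w.** The set at the principal formula is nonempty, so the premise fails the rest of t.
- **⅋, ?b.** The set at the principal formula is basic. The premise fails the test that uses its two factors (for ⅋), or its head and tail (for ?b).
- **cut.** If E₁[t] ∈ 𝒯(A) and E₂[t] ∈ 𝒯(A^⊥), these sets meet, which gives an experiment passing t. So by (2), one premise fails a test. Move to it.
- **⊗.** If E₁[t] ∈ 𝒯(A) and E₂[t] ∈ 𝒯(B), their product meets the set at A⊗B, which again gives an experiment passing t. Move to a failing premise by (2).
- **cp.** Let h consist of the heads of the sets at ?Γ, and put y = E₁[h]. If y ∉ 𝒯(A), move left by (2). Otherwise move right, replacing the sets at ?Γ by their tails, and the set u at !A by

  u′ = { q : (p,q) ∈ u for some p ∈ y }.

  By (1), u′ meets every member of ℬ(!A), so this is a test. Suppose an experiment of E₂ passed it, with label q at !A. Choose p ∈ y with (p,q) ∈ u, and an experiment of E₁ witnessing p ∈ y. Together they would pass t. So E₂ fails the new test.

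The branch never reaches a leaf. Hence it eventually follows the thread of some !A through infinitely many cp rules, moving right at each. Let uₙ and yₙ ∈ 𝒯(A) be the sets u and y at the n-th of these rules, counting from 0. The set on the thread changes only at these rules, so uₙ₊₁ = uₙ′.

The set u₀ meets [y₀,y₁,…]ₖ for every k. Therefore ∗ ∈ uₙ for infinitely many n. At any such cp, stop immediately, choosing the labels of ?Γ from their assigned nonempty sets. This experiment passes the failed test, a contradiction.

In the strict case, Fact 3 says that the branch ends in consecutive cp rules, each the root of a stream. Along them, the finitely many sets at ?Γ are repeatedly replaced by their tails, so eventually they all contain ∗. Taking n large enough, we can therefore stop with all labels ∗. ∎

**Lemma 3.** *A cut-free total coderivation L is progressing.*

*Proof.* Suppose an infinite branch β of L violates progress. We construct a test that forbids stopping on β.

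For every occurrence o of a formula A in L, define t(o) ⊆ P by induction on A.

- If A is B⊗C or B⅋C, and the thread of o ends by being decomposed into occurrences o′ and o″, put t(o) = t(o′) × t(o″).
- If A is !B or ?B, let o₀, o₁, … be the occurrences of B split off from the thread of o by successive cp and ?b rules. Put t(o) = [t(o₀),t(o₁),…]ₖ, padding a finite sequence with copies of P. For ?B, take k = 0. For !B, let k be the number of cp rules of β that the thread of o passes through. This is finite by the choice of β.
- In all other cases, put t(o) = P.

By induction, t(o) ∈ 𝒯(A^⊥). This is clear in the last case. In the first two, if A is negative, t(o) is a basic set for A^⊥. If A is positive, t(o) meets every basic set for A: choose common elements componentwise and, for lists, a length above both thresholds.

By totality, some experiment gives each occurrence o at the root a label in t(o). This property propagates up β. Indeed, at a cp on β the !-formula has k ≥ 1, so its label is not ∗ and the node is not stopped. At a node that is not stopped, the labels of the premises are copies or components of labels of the conclusion. Their sets t(o) are the corresponding copies, factors, heads or tails.

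So the finite experiment contains all of β, a contradiction. ∎

## 5. Proof of (a), (b) and (c)

Let D = D₀ → D₁ → ⋯ be a reduction sequence. Take any experiment e₀ of D; one exists by Lemma 2. Lemma 1 gives experiments eₙ of Dₙ, all with the same result. Their weight can decrease only finitely often. Hence:

(†) *From some n on, eₙ is a fixed experiment e, and no step occurs at a node of e.*

**(a)** By (†), only finitely many steps occur at the root. After the last of them, the sequence interleaves reduction sequences of the premises, which are progressing by Fact 1. Induction on the height of an address proves convergence.

This also shows that every subproof of L is the limit of a reduction sequence from a progressing coderivation, which is finitely expandable if D is.

**(b)** The experiment e in (†) is an experiment of L with the same result as e₀. Since e₀ was arbitrary and D is total, L is total. For the same reason, every subproof of L is total.

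Suppose some subproof of L ends in a cut. Take an experiment of that subproof and a highest cut in the experiment. Its premises are in the experiment, so neither ends in a cut. By Fact 2 it is reducible, contrary to the hypothesis. So L is cut-free, and it is progressing by Lemma 3.

Now suppose the limit of the height-by-height sequence had a reducible cut at height h. Then so would every sufficiently late Dₙ. The strategy would take infinitely many steps at height at most h, contradicting (a). So this limit is cut-free, and therefore equals f(D).

**(c)** Choose e₀ strict, by Lemma 2. Then e is strict in all late Dₙ. It is also strict in L, because a limit of streams is a stream. In the same way, every subproof of L has a strict experiment.

Let β be an infinite branch of L. By (b), from some node v on it enters no call. Take a strict experiment of the subproof at v. Since the experiment is finite, β passes through one of its stopped nodes. From there β stays in the trunk of a stream, where there is no ?b. As L is cut-free, it is finitely expandable. ∎

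## 6. Proof of (d)

The value of f is unchanged by a step of the strategy. Moreover, for r ≠ cut and progressing Eᵢ,

f(r(E₁,…,Eₘ)) = r(f(E₁),…,f(Eₘ)).  (3)

Indeed, the steps taken inside Eᵢ are those the strategy would take on Eᵢ alone. If there are only finitely many, they end in a cut-free coderivation, by (b).

Define the *depth* of a coderivation as the supremum of the number of calls entered by a branch. Inspection of the steps shows that reduction does not increase depth.

The depth of D is finite. Otherwise, by weak regularity, some branch would enter two equal calls. Repeating the segment between them would give a branch entering infinitely many calls, contrary to Fact 3. We argue by induction on the depth of D.

**Reduction to streams.** Apply (†) to the strategy's sequence, with e₀ strict. By (b), e contains no cut. So a late Dₙ consists of finitely many non-cut rules applied to streams. By (3) and Fact 1, it suffices to prove that f(S) is weakly regular (resp. regular) for each such stream S.

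Put S₀ = S. Run the strategy on Sᵢ until its root is a cp, which happens by (b). Call the result cp(Cᵢ,Sᵢ₊₁). Then

f(Sᵢ) = cp(f(Cᵢ), f(Sᵢ₊₁)).

Each Cᵢ has smaller depth than D, so f(Cᵢ) is weakly regular (resp. regular) by Fact 1 and induction. It remains to show that there are only finitely many distinct Cᵢ and, in the regular case, only finitely many distinct Sᵢ.

**The runs use only steps of bounded height.** The trunk of S branches only at cuts. By finite expandability and König's lemma, it contains finitely many cuts, say k. Every stream occurring in the runs also has k trunk cuts, because (pp) preserves their number.

While the root is a cut, climbing through consecutive cuts reaches a reducible one at height less than k, by Fact 2. So every step in the runs has height less than k. Call such steps *low*.

If 𝒞 is a finite set of progressing coderivations, its closure cl(𝒞) under low steps is finite. This is König's lemma again: a coderivation has finitely many low one-step reducts, and (a) excludes infinite sequences of low steps. Two coderivations can be joined by a rule in only finitely many ways. So the following increasing sets are finite:

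𝒞₀ = cl({calls of S}),

𝒞ⱼ₊₁ = cl(𝒞ⱼ ∪ {cuts between two members of 𝒞ⱼ}).

**Two invariants.** Throughout the runs:

- (i) A trunk cp with j trunk cuts above it has its left premise in 𝒞ⱼ.
- (ii) The subproof at a trunk node of height greater than k is a subproof of S.

Both hold for S, and both survive passing to the right premise of a root cp. A low step inside a call is also low relative to that call, so it preserves (i). It changes no subproof rooted above height k, so it preserves (ii).

Finally, consider a low trunk step

cut(cp(E,E′), cp(G,G′)) → cp(cut(E,G), cut(E′,G′)).

If the old cp rules had j and j′ trunk cuts above them, the new one has j+j′+1, and its left premise cut(E,G) lies in the set with that index. Every other trunk cp keeps its left premise and its count. This proves (i). The two new trunk nodes have height at most k, and E′ and G′ keep their heights. This proves (ii).

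By (i), every Cᵢ belongs to the finite set 𝒞ₖ. By (i) and (ii), every Sᵢ is built by at most k+1 layers of cut and cp rules from members of 𝒞ₖ and subproofs of S. If S is regular, this leaves only finitely many possibilities for Sᵢ. ∎

## 7. Why the hypotheses are needed

Let tl = ?b(⊥(ax)) be the derivation whose sequents, from top to bottom, are

(?⊥, !1), (⊥, ?⊥, !1), (?⊥, !1).

It discards the first element of a stream.

**Weak progress does not give productivity.** Define a regular coderivation of !1 by

Ω = cut(cp(1, Ω), tl).

Its only infinite branch passes through the right premise of a cp at every second move, so Ω is weakly progressing. The height-by-height strategy cycles:

Ω → cut(1, cut(Ω, ⊥(ax))) → cut(1, ⊥(cut(Ω, ax))) → cut(Ω, ax) → Ω.

The root is always a cut, so f(Ω) = hyp. This refutes item 1 as stated in [1].

No other strategy helps. Consider the least set that contains Ω and, with any R, contains

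cut(cp(1,R), tl), cut(1, cut(R, ⊥(ax))), cut(1, ⊥(R)) and cut(R, ax).

This set is closed under reduction, and all its members end in a cut.

**Weak progress is not preserved, even when reduction is productive.** Define a weakly progressing coderivation of ?⊥, !1 by

Ω′ = cut(cp(ax, Ω′), tl).

Four steps of the strategy, namely (pb), (ax), (com), (ax), turn Ω′ into ?b(⊥(Ω′)). Hence f(Ω′) is a single infinite branch of alternating ?b and ⊥ rules. It has no hyp and is not weakly progressing. This refutes the weakly progressing half of item 2.

**Regularity needs a uniform choice of reducts.** The derivation cut(⊥(ax), ?w(ax)), with an atomic cut formula, reduces both to ⊥(?w(ax)) and to ?w(⊥(ax)). Take an infinite chain of cp rules with this derivation as every call. It is regular, but choosing between the two reducts in a pattern that is not eventually periodic gives a non-regular limit. So some determinism assumption, such as the one in Section 2, is necessary for (d).
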